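\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Val}{\mathbf{Val}}
\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\reg}{\mathbf{reg}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{Regret in Discounted-Sum Games by Value Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hunter, P\'erez and Raskin proved that, for a fixed discount factor, deciding
whether the minimal regret in a discounted-sum game is below a given threshold
is in \NP. We give a short proof of their theorem, which moreover places the
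problem in \PTIME. We fix the regret bound and maximize the worst-case payoff
subject to it. The resulting quantity satisfies the usual optimality equations,
with one additional test on the edges of the controller.
\end{abstract}

\section{Introduction}

In a discounted-sum game, a controller (Eve) and its environment (Adam) build an
infinite path in a weighted graph, and Eve earns the discounted sum of the
weights along it. A strategy of Eve is classically judged by the payoff it
guarantees. If Adam need not be hostile, one may judge it instead by its
\emph{regret}: the most that Eve can lose by following it, compared with what
she would have earned had she known Adam's strategy beforehand. The \emph{regret
threshold problem} asks whether the least achievable regret is below a given
number.

The difficulty is that an optimal strategy may have to continue in a way that is
not optimal for the rest of the game. The following variant of an example
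from~\cite{hpr16} shows this.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,auto,
  eve/.style={rectangle,draw,minimum size=7mm},
  adam/.style={circle,draw,minimum size=7mm}]
\node[eve] (u) at (0,0) {$u$};
\node[adam] (v) at (3,0) {$v$};
\node[adam] (z) at (1.5,-1.6) {$z$};
\draw (-1,0) -- (u);
\path (u) edge[bend left=15] node {$0$} (v)
      (v) edge[bend left=15] node {$0$} (u)
      (u) edge node[swap] {$1$} (z)
      (v) edge node {$6$} (z)
      (z) edge[loop below] node {$0$} (z);
\end{tikzpicture}
\caption{A game with discount factor $1/2$. Eve owns the square vertex.}
\label{fig:wait}
\end{figure}

\begin{example}\label{ex:wait}
In Figure~\ref{fig:wait}, let $\sigma^k$ be the strategy that moves to $v$ on
the first $k$ visits to $u$, and then to $z$. It guarantees the payoff $4^{-k}$.
The regret of $\sigma^0$ is $2$, since Adam might have offered the payoff $3$
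through $v$. For $k\ge1$ the regret of $\sigma^k$ is $1-4^{-k}$, and never
moving to $z$ has regret $1$. So $\sigma^1$ is optimal, with regret $3/4$. Yet
if the play returns to $u$, it continues as $\sigma^0$, which has the largest
regret of all. Having once declined the payoff $1$, Eve needs a continuation
with a good guarantee.
\end{example}

\subparagraph{Previous works.}
Hunter, P\'erez and Raskin~\cite[Theorem~1]{hpr16} showed that the regret
threshold problem, strict or non-strict, is in \NP\ when the discount factor is
fixed and Adam may use any strategy. Their proof expresses regret through local
regrets along infinite plays, treats regret zero with a safety game, and unfolds
the game to a bounded depth. It then shows that some optimal strategy is first
optimistic and later pessimistic, and verifies such a strategy in an auxiliary
game. Cadilhac, P\'erez and van den Bogaard~\cite{cpb19} gave a simpler proof of
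this normal form. They used it, together with succinct representations of long
paths, to obtain a \PSPACE\ algorithm when the discount factor is part of the
input.

\subparagraph{Contributions.}
We reprove the theorem of~\cite{hpr16} with \PTIME\ in place of \NP. To our
knowledge this bound has not been stated before. The proof uses no normal form
for strategies and no auxiliary game. Its main step is a recurrence for the
\emph{best guarantee among strategies with regret less than $r$}
(Lemma~\ref{lem:rec}). Each move replaces $r$ by $r/\lambda$, where $\lambda$ is
the discount factor, so after polynomially many moves the constraint is void.
The only result we import is the classical one that zero-sum discounted games
with a fixed discount factor can be solved in polynomial time.

Three ingredients have counterparts in~\cite{hpr16}. Lemma~\ref{lem:step} is a
one-move form of their description of regret by local regrets. The bound in
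Lemma~\ref{lem:gap} is that of their Corollary~1, with a different proof. Our
number of iterations is their unfolding depth. We do not treat the variants in
which Adam is restricted to positional or word strategies, nor discount factors
given as input.

\subparagraph{Other related works.}
The best alternative to an edge is a notion of Filiot, Le~Gall and
Raskin~\cite{flr10}. They observed, for shortest-path objectives, that regret
cannot be minimized subgame by subgame, and they record the best alternative seen
so far in the vertices. Bounding one criterion while optimizing another is a
standard device in multi-objective optimization. In other models, regret has
been approached by dynamic programming over Pareto frontiers~\cite{klw16} and
through a Bellman equation for the regret of a policy~\cite{rlh21}.

\subparagraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:regret} contains
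the whole proof. The appendix derives a corollary on computing the regret
exactly.

\section{Preliminaries}\label{sec:prelim}

A \emph{weighted arena} $G=(V,V_\exists,E,w,v_I)$ consists of a finite directed
graph $(V,E)$, a set $V_\exists\subseteq V$ of vertices owned by Eve, weights
$w\colon E\to\mathbb{Q}$, and an initial vertex $v_I$. Adam owns the other
vertices. Every vertex has a successor, and each vertex of Eve has at least two
(a vertex with a single successor can be given to Adam). Numbers are written in
binary, and $W$ is the largest absolute value of a weight.

A \emph{play} is an infinite path. A \emph{strategy} of a player assigns, to each
finite path ending in one of that player's vertices, a successor of that vertex.
The letters $\sigma,\sigma'$ range over all strategies of Eve, and $\tau$ over all
strategies of Adam.

\subparagraph{Discounted sum.}
A rational $\lambda\in(0,1)$ is fixed throughout. If $\sigma$ and $\tau$ produce
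the play $v_0v_1\dots$ from $v_0=u$, then
$\Val^u(\sigma,\tau):=\sum_{i\ge0}\lambda^i w(v_i,v_{i+1})$.

\subparagraph{Antagonistic and co-operative values.}
The \emph{guarantee} of $\sigma$, the \emph{antagonistic value} and the
\emph{co-operative value} from $u$ are, respectively,
\[
  \g^u(\sigma):=\inf_\tau\Val^u(\sigma,\tau),\qquad
  \aVal^u:=\sup_\sigma\g^u(\sigma),\qquad
  \cVal^u:=\sup_{\sigma,\tau}\Val^u(\sigma,\tau).
\]
The \emph{best alternative} to an edge $(u,v)$ with $u\in V_\exists$ is
\[
  \cVal^u_{\lnot v}:=\max\{w(u,v')+\lambda\,\cVal^{v'} : (u,v')\in E,\ v'\neq v\}.
\]

\begin{lemma}[from~\cite{zp96,hmz13}]\label{lem:values}
For fixed $\lambda$, the numbers $\aVal^u$ and $\cVal^u$, for $u\in V$, are
rational and can be computed in polynomial time.
\end{lemma}

Here $\aVal$ is the value of an ordinary zero-sum discounted game, and $\cVal$
is that value when Eve is given all the vertices.

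\subparagraph{Regret.}
The regret of $\sigma$ from $u$, and the minimal regret from $u$, are
\[
  \reg^u(\sigma):=\sup_{\sigma',\tau}
     \bigl(\Val^u(\sigma',\tau)-\Val^u(\sigma,\tau)\bigr),
  \qquad
  \Reg^u:=\inf_\sigma\reg^u(\sigma).
\]
The \emph{regret of the game} is $\Reg(G):=\Reg^{v_I}$. The regret of every
strategy lies between $0$ and $B:=2W/(1-\lambda)$. Moreover,
\begin{equation}\label{eq:sandwich}
  0\le\aVal^u-\g^u(\sigma)\le\reg^u(\sigma).
\end{equation}
For the second inequality, start from
$\Val^u(\sigma',\tau)\le\Val^u(\sigma,\tau)+\reg^u(\sigma)$, and take the infimum
over $\tau$ and then the supremum over $\sigma'$.

\section{Regret against an unrestricted Adam}\label{sec:regret}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Fix $\lambda$. Given a weighted arena $G$ and $r\in\mathbb{Q}$, one can decide in
polynomial time whether $\Reg(G)<r$, and whether $\Reg(G)\le r$. In particular,
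both problems are in \NP.
\end{theorem}

We begin by examining the first move from a vertex $u$. For a successor $v$ of
$u$, the \emph{continuation} $\sigma_v$ is defined on paths $\rho$ starting in $v$
by $\sigma_v(\rho):=\sigma(u\rho)$, and likewise for $\tau_v$. For plays from $u$,
a strategy amounts to a first move, if the player owns $u$, and one continuation
for each successor. Since strategies see the whole history, \emph{these
continuations can be chosen freely and independently}. If the first move leads to
$v$, then
\begin{equation}\label{eq:val}
  \Val^u(\sigma,\tau)=w(u,v)+\lambda\,\Val^v(\sigma_v,\tau_v).
\end{equation}

\begin{lemma}\label{lem:step}
If $u$ belongs to Adam then, with $v$ ranging over the successors of $u$,
\[
  \g^u(\sigma)=\min_v\bigl(w(u,v)+\lambda\,\g^v(\sigma_v)\bigr),\qquad
  \reg^u(\sigma)=\lambda\max_v\reg^v(\sigma_v).
\]
If $u$ belongs to Eve and $\sigma(u)=v$, then
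\[
  \g^u(\sigma)=w(u,v)+\lambda\,\g^v(\sigma_v),\qquad
  \reg^u(\sigma)=\max\bigl\{\lambda\,\reg^v(\sigma_v),\
     \cVal^u_{\lnot v}-\g^u(\sigma)\bigr\}.
\]
\end{lemma}

\begin{proof}
The formulas for $\g^u$ are immediate from~\eqref{eq:val}. For $\reg^u$, group the
pairs $(\sigma',\tau)$ by the first moves of the two plays being compared. If both
plays move to $v$, the weight $w(u,v)$ cancels and the supremum of the difference
is $\lambda\,\reg^v(\sigma_v)$. This is the only case when Adam owns $u$. If Eve
owns $u$, then $\sigma'$ may also move to some $v'\ne v$. The value of its play
then depends on $\tau$ only through $\tau_{v'}$, and that of the play of $\sigma$
only through $\tau_v$. These are independent, so the supremum of the difference is
$w(u,v')+\lambda\,\cVal^{v'}-\g^u(\sigma)$. Take the maximum over $v'\neq v$.
\end{proof}

\subparagraph{Deciding 0-regret.}
We reduce the threshold $0$ to a positive one. For an edge $(u,v)$ with
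$u\in V_\exists$, put
\[
  \ell(u,v):=\cVal^u_{\lnot v}-w(u,v)-\lambda\,\aVal^v .
\]
Let $\delta$ be the least positive number of this form, or $1$ if there is none.

\begin{lemma}\label{lem:gap}
$\Reg(G)=0$ if and only if $\Reg(G)<\lambda^{|V|}\delta$.
\end{lemma}

\begin{proof}
We claim that if $\Reg^u<\delta$, then $\Reg^u=\lambda\,\Reg^v$ for some successor
$v$ of $u$. If Adam owns $u$, Lemma~\ref{lem:step} gives
$\Reg^u=\lambda\max_v\Reg^v$. If Eve owns $u$ and $\sigma(u)=v$, it gives
\[
  \reg^u(\sigma)=\max\bigl\{\lambda\,\reg^v(\sigma_v),\
     \ell(u,v)+\lambda\bigl(\aVal^v-\g^v(\sigma_v)\bigr)\bigr\}.
\]
By~\eqref{eq:sandwich}, this is at least $\delta$ when $\ell(u,v)>0$, and equals
$\lambda\,\reg^v(\sigma_v)$ when $\ell(u,v)\le0$. So $\Reg^u<\delta$ implies
$\Reg^u=\lambda\min\{\Reg^v:\ell(u,v)\le0\}$, which proves the claim.

If $0<\Reg(G)<\lambda^{|V|}\delta$, the claim can be applied $|V|$ times starting
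from $v_I$. It yields vertices with the $|V|+1$ distinct minimal regrets
$\lambda^{-i}\Reg(G)$, for $0\le i\le|V|$. This is impossible.
\end{proof}

\subparagraph{Deciding r-regret.}
For $r>0$, consider the best guarantee compatible with regret less than $r$:
\[
  F_r(u):=\sup\{\g^u(\sigma):\reg^u(\sigma)<r\}.
\]
The supremum or maximum of the empty set is $-\infty$. By definition,
\begin{equation}\label{eq:ends}
  \Reg(G)<r\iff F_r(v_I)\ne-\infty,
  \qquad\text{and}\qquad
  F_r(u)=\aVal^u\ \text{ whenever } r>B.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $r>0$ and $u\in V$. For each successor $v$ of $u$, put
$x_v:=w(u,v)+\lambda F_{r/\lambda}(v)$. Then
\[
  F_r(u)=
  \begin{cases}
    \min_v x_v & \text{if $u$ belongs to Adam,}\\[2pt]
    \max\{x_v : x_v>\cVal^u_{\lnot v}-r\} & \text{if $u$ belongs to Eve.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
Both cases follow from Lemma~\ref{lem:step}. If Adam owns $u$, then
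$\reg^u(\sigma)<r$ means that $\reg^v(\sigma_v)<r/\lambda$ for every $v$. Under
this condition the supremum of $w(u,v)+\lambda\,\g^v(\sigma_v)$ is $x_v$. As the
continuations are chosen independently, the supremum of $\g^u(\sigma)$ is
$\min_v x_v$.

If Eve owns $u$, consider the strategies with first move $v$. For these,
$\reg^u(\sigma)<r$ means that
\[
  \reg^v(\sigma_v)<r/\lambda
  \qquad\text{and}\qquad
  \g^u(\sigma)>\cVal^u_{\lnot v}-r .
\]
Under the first condition alone, the supremum of $\g^u(\sigma)$ is $x_v$. The
second is a lower bound on the very quantity being maximized. It leaves the
supremum unchanged if $x_v>\cVal^u_{\lnot v}-r$, and excludes every strategy
otherwise. Take the maximum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\aVal$ and $\cVal$ by Lemma~\ref{lem:values}. Regret is non-negative, so
only three cases need an argument.

\emph{Deciding $\Reg(G)<r$ for $r>0$.} Choose $N\geq 0$ with $r/\lambda^N>B$. As
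$\lambda$ is fixed, the least such $N$ is polynomial in the size of the input.
Start from $F_{r/\lambda^N}=\aVal$, compute $F_{r/\lambda^i}$ for $i=N-1,\dots,0$
by Lemma~\ref{lem:rec}, and accept if $F_r(v_I)\neq-\infty$. This is correct
by~\eqref{eq:ends}. Each finite $x_v$ in round $i$ is a discounted sum of $N-i$
weights plus $\lambda^{N-i}$ times an antagonistic value. So all numbers have
polynomially many bits, and the algorithm runs in polynomial time.

\emph{Deciding $\Reg(G)\le r$ for $r>0$.} Run the same $N$ rounds with the
non-strict tests $x_v\ge\cVal^u_{\lnot v}-r/\lambda^i$. This run makes finitely
many tests. For all small enough $\varepsilon>0$, each of them has the same
outcome as the test $x_v>\cVal^u_{\lnot v}-(r+\varepsilon)/\lambda^i$, so the run
coincides with the strict $N$-round run for the threshold $r+\varepsilon$. It
therefore accepts exactly when $\Reg(G)<r+\varepsilon$ for all small
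$\varepsilon>0$, that is, when $\Reg(G)\le r$.

\emph{Deciding $\Reg(G)\le0$.} By Lemma~\ref{lem:gap}, this is the first case with
the threshold $\lambda^{|V|}\delta$, which is computable in polynomial time.
\end{proof}

The algorithm also yields the exact regret, for which~\cite[Proposition~1]{hpr16}
gives a polynomial-space bound. The proof is in Appendix~\ref{app:value}.

\begin{corollary}\label{cor:value}
For fixed $\lambda$, the number $\Reg(G)$ is rational and can be computed in
polynomial time.
\end{corollary}

\begin{example}
In the game of Example~\ref{ex:wait} we have $\cVal^u_{\lnot z}=3$ and
$\cVal^u_{\lnot v}=1$. At $u$, the edge to $z$ has $x_z=1$ and passes its test when
$r>2$. The edge to $v$ has $x_v=F_{4r}(u)/4\le1/4$ and passes when $x_v>1-r$. Hence
$F_r(u)=1$ for $r>2$. For $1/2<r\le2$ we get $x_v=1/4$, so $F_r(u)=1/4$ if $r>3/4$
and $F_r(u)=-\infty$ otherwise. We recover $\Reg(G)=3/4$.
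\end{example}

\appendix

\section{Remaining Proof from Section~\ref{sec:regret}}\label{app:value}

\subsection{Proof of Corollary~\ref{cor:value}}

Theorem~\ref{thm:main} detects the case $\Reg(G)=0$. Otherwise
$\Reg(G)\ge\lambda^{|V|}\delta$ by Lemma~\ref{lem:gap}. Let $N\ge0$ be least with
$\lambda^{|V|}\delta/\lambda^N>B$, and let $q$ be the denominator of $\lambda$. Let
$D$ be the product of the denominators of all weights and of all antagonistic and
co-operative values. The integer $K:=Dq^N$ is computable in polynomial time.

Consider the $N$-round algorithm for $r=\Reg(G)$. The run with strict tests
rejects and the run with non-strict tests accepts. The first test on which they
differ must hold with equality, so
\[
  \Reg(G)=\lambda^i\bigl(\cVal^u_{\lnot v}-x_v\bigr)
\]
for some $i<N$ and some finite $x_v$ of round $i$. Both $x_v$ and
$\cVal^u_{\lnot v}$ are integer multiples of $1/(Dq^{N-i})$. Hence $\Reg(G)$ is an
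integer multiple of $1/K$ in $[0,B]$, and binary search with
Theorem~\ref{thm:main} finds it in polynomial time. \qed

\end{document}
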